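\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\0}{\mathbf{0}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\claim}[1]{\medskip\noindent\emph{#1}\par\nobreak\smallskip}

\begin{document}

\title{Plane flows having a globally attracting singular point:
the general classification and the degree of polynomial models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to topological equivalence, all continuous plane flows whose orbits tend to one singular point. Esp\'in Buend\'ia and Jim\'enez L\'opez did this for flows with finitely many separatrices. We remove that hypothesis, replacing their finite invariant by a countable one, and we describe all the flows that occur.

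We also give a quantitative form of their polynomial realization theorem. A flow with $n$ regular separatrices is equivalent to a polynomial system of degree at most $5n+1$, taken from an explicit family. The order of growth is optimal: every such flow requires degree at least $n/2-1$, and some require degree at least $2n-3$.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 34C37, 37C10, 37C15.

\section{Introduction and statements of the main results}

Two questions arise when the phase portraits of a family of plane polynomial systems are to be classified: which portraits occur, and what degree each of them requires. The usual tool for the first is the theorem of Markus and Neumann \cite{Ma,Ne}, corrected in \cite{EJ2}. Much less is known about the second. Schecter and Singer \cite{SS} proved that many sphere flows have polynomial models, by a non-constructive argument. Configurations of limit cycles can be realized in a degree linear in the number of cycles \cite{LR,MP}, but there the rest of the portrait is not prescribed. Fedorov \cite{Fe} showed that the number of portraits of degree $d$, counted modulo limit cycles, is exponential in $d^2$.

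We consider both questions for flows all of whose orbits tend to the origin $\0$ in positive time. We then call $\0$ a \emph{global attractor}. Lyapunov stability is not assumed, and it may fail, as in Vinograd's example \cite[\S 40]{Ha}. Esp\'in Buend\'ia and Jim\'enez L\'opez \cite{EJ} classified these flows, when they have finitely many separatrices, by a finite combinatorial invariant. With the help of \cite{SS} they also proved that each of their classes contains a polynomial system. They left aside the case of infinitely many separatrices, and their proof gives no bound on the degree.

Our first theorem has no finiteness hypothesis. Call two regular orbits \emph{inseparable} if they have no disjoint invariant neighbourhoods, and call any orbit in such a pair a \emph{branch orbit}. The regular separatrices are the branch orbits and their limits, and there may be uncountably many of them. The \emph{reduced skeleton} keeps only the branch orbits and one orbit from each canonical region; it is always countable. Two reduced skeletons are \emph{compatible} if they can be matched so that branch orbits correspond to branch orbits and the cyclic order of the orbits at $\0$ is preserved or reversed. Time directions are not part of these data. Precise definitions are in Section~\ref{prelim}.

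\begin{maintheorem}\label{A}
Let $\0$ be a global attractor for two continuous plane flows $\Phi$ and $\Phi'$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Phi$ and $\Phi'$ are topologically equivalent;
\item[(ii)] their reduced skeletons are compatible;
\item[(iii)] their ordered orbit spaces are isomorphic.
\end{itemize}
Moreover, the ordered orbit spaces of such flows are exactly the ordered feasible spaces of Definition~\ref{feasible}.
\end{maintheorem}

The equivalence of (i) and (iii) and the last sentence are analogues, for the punctured plane, of Kaplan's classification of plane foliations \cite{Ka} in the form given by Haefliger and Reeb \cite{HR}. The decomposition into strips that we use goes back to Kaplan; see also \cite{MaP}. For the relation between plane foliations and the chords joining the ends of their leaves, see \cite{BM}. What Theorem~\ref{A} adds is that a countable, undirected family of chords suffices. With finitely many separatrices the reduced skeleton is the regular part of the separatrix skeleton of \cite{EJ}. In that case it is enough in (ii) to match one heteroclinic separatrix with another \cite[Theorem~A]{EJ}; in general it is not (Remark~\ref{marks}).

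Polynomial systems have finitely many separatrices. For them we prove:

\begin{maintheorem}\label{B}
Let $\0$ be a global attractor for a flow $\Phi$ with $n<\infty$ regular separatrices. Then $\Phi$ is topologically equivalent to a polynomial system of degree at most $5n+1$.
\end{maintheorem}

The proof does not use \cite{SS}. The system is given by formulas \eqref{system}--\eqref{defB}. Its coefficients are subject only to inequalities, except for one parameter per homoclinic separatrix, which is found by the Poincar\'e--Miranda theorem. Our last result shows that the bound has the right order for every flow.

\begin{maintheorem}\label{C}
\begin{itemize}
\item[(i)] If $\0$ is a global attractor for a polynomial system of degree $d$ with $n$ regular separatrices, then $d\geq n/2-1$.
\item[(ii)] For each $n\geq2$ there is a flow as in Theorem~\ref{B} which is equivalent to no polynomial system of degree less than $2n-3$.
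\item[(iii)] The number $N(d)$ of equivalence classes of systems of degree at most $d$ having $\0$ as a global attractor satisfies $2^{d/5-3}\leq N(d)\leq c^{\,d}$ for all $d\geq1$, where $c$ is an absolute constant.
\end{itemize}
\end{maintheorem}

Thus the least degree that suffices for all flows with $n$ regular separatrices lies between $2n-3$ and $5n+1$. We have not determined its exact value.

\section{Preliminary notions}\label{prelim}

A \emph{flow} is a continuous action $\Phi$ of $\R$ on $\R^2$. A polynomial vector field is regarded as a flow after multiplying it by a positive function that makes it complete. A \emph{topological equivalence} is a plane homeomorphism mapping orbits onto orbits and preserving their directions. From now on $\0$ is a global attractor, $M=\R^2\setminus\{\0\}$, and ``orbit'' means an orbit in $M$.

We use the following facts, proved in \cite[Lemmas~3.1 and 3.7, Proposition~3.9, Remark~2.3]{EJ} with no finiteness assumption.

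\begin{proposition}\label{known}
In negative time, every orbit tends either to $\0$ (it is \emph{homoclinic}) or to $\infty$ (it is \emph{heteroclinic}). Through every point of $M$ there is a transversal arc meeting each orbit at most once. There is a transversal circle $C$ around $\0$ which meets each heteroclinic orbit exactly once and meets no other orbit.
\end{proposition}

\subsection{On non-Hausdorff curves}

Let $X$ be a space locally homeomorphic to $\R$. An \emph{interval} is an open subset homeomorphic to $\R$, and an \emph{arc} is a compact subinterval of an interval. A \emph{tail} is an interval with one end selected; tails that agree near their selected ends are identified. The \emph{chain} of a tail is the set of points to which it converges at that end. Each point belongs to the chains of two tails, its \emph{sides}. Two distinct points are \emph{inseparable} if they have no disjoint neighbourhoods, and then both are called \emph{branch points}.

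\begin{definition}\label{feasible}
A \emph{feasible space} is a connected, second countable space $X$, locally homeomorphic to $\R$, with an open subset $X_0$ homeomorphic to a circle such that every point outside $X_0$ disconnects $X$. It is \emph{ordered} if the chain of each tail carries a linear order in which the point of $X_0$, if there is one, comes first. An \emph{isomorphism} is a homeomorphism preserving $X_0$ and these orders.
\end{definition}

\begin{lemma}\label{basic}
Let $X$ be a feasible space.
\begin{itemize}
\item[(a)] Let $U$ be an interval and let $Z\subset X$ be connected. A point of $U\setminus X_0$ lying in $U$ between two points of $Z$ belongs to $Z$.
\item[(b)] A tail converges to each of its cluster points. Hence two distinct points are inseparable if and only if they lie in a common chain.
\item[(c)] $X$ is the union of a finite or infinite sequence $X_0\subset X_1\subset\cdots$, where $X_k=X_{k-1}\cup U_k$ and $U_k$ is an interval that can be identified with $(-1,1)$ so that $U_k\cap X_{k-1}=(-1,0)$. The tail $(-1,0)$, with end $0$, has finitely many limits in $X_{k-1}$.
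\item[(d)] There are countably many branch points. If $X\neq X_0$, one of them lies in $X_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $x\notin X_0$, every component of $X\setminus\{x\}$ accumulates at $x$. So the two sides of $x$ lie in different components.

(b) By (a), every interval has connected intersection with $X_0$. After shortening the tail $J$, we may thus assume that $J\cap X_0=\emptyset$ or $J\subset X_0$. Let $V$ be an interval around a cluster point. In the first case $V\cap J$ is connected by (a); in the second, $V\cap X_0$ is a connected subset of the circle. In both cases $V$ contains a terminal part of $J$.

(c) Take a countable cover by intervals, listed so that each meets the union $Z$ of $X_0$ and the previous ones. By (a), its intersection with $Z$ is connected. Add the remaining half-open pieces, at most two, one at a time. Each of the Hausdorff open sets $X_0,U_1,\dots,U_{k-1}$ contains at most one limit of a given tail.

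(d) If two inseparable points lie in $X_k$ but not both in $X_{k-1}$, then one is $0\in U_k$ and the other is a limit of $(-1,0)$ in $X_{k-1}$. This gives countability. If $X\neq X_0$, a sequence in $X_0$ converges to a point outside $X_0$, and it has a subsequence converging in $X_0$.
\end{proof}

\subsection{On orbit spaces and skeletons}

Let $X$ be the space of orbits of $\Phi$ in $M$, and let $X_0$ be the set of heteroclinic orbits. By Proposition~\ref{known} and the Jordan curve theorem, $X$ is feasible. Transversals give local continuous sections of $M\to X$. Two sections differ by a continuous time, so they can be patched to give a section $\sigma$ over any interval $U$. The map $(u,t)\mapsto\Phi(t,\sigma(u))$ then identifies $U\times\R$ with the part of $M$ over $U$.

Let $x\neq x'$ belong to the chain of a tail $J$. Take sections $\sigma,\sigma'$ near $x,x'$, and write $\sigma'(u)=\Phi(\tau(u),\sigma(u))$ for $u$ near the end of $J$. As $x$ and $x'$ are different orbits, $|\tau|\to\infty$ at that end. Put $x<x'$ if $\tau\to+\infty$. This defines a linear order on the chain, independent of the sections. A heteroclinic orbit in a chain comes first, because homoclinic orbits lie inside $C$ and the orbits of $J$ reach the inside of $C$ only after crossing it. This is the \emph{ordered orbit space} of $\Phi$.

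The \emph{regular separatrices} are the points in the closure of the set of branch points. The components of the rest of $X$ are the \emph{canonical regions}. An arc without branch points is closed in $X$, so the orbits in its interior form a solid strip in the sense of \cite{EJ}. Conversely, a solid strip contains no branch orbit, since its closure in $M$ is a product. Our definitions therefore agree with those of \cite{EJ}. If $X\neq X_0$, each canonical region is an interval, contained in $X_0$ or disjoint from it.

A \emph{reduced skeleton} $\mathcal S$ consists of all branch orbits and one \emph{representative} of each canonical region. It is countable by Lemma~\ref{basic}(d). A homoclinic orbit has two \emph{ends} at $\0$, its $\alpha$-end and its $\omega$-end; a heteroclinic orbit has only an $\omega$-end. Finitely many ends are represented by half-orbits meeting only at $\0$, so the ends have a counterclockwise cyclic order.

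We call $\mathcal S$ and $\mathcal S'$ \emph{compatible} if there is a bijection between their sets of ends which preserves or reverses the cyclic order, and which induces a bijection $\xi:\mathcal S\to\mathcal S'$ mapping the branch orbits onto the branch orbits. It is not required to map $\omega$-ends to $\omega$-ends.

\section{General results on global attraction}

In this section $X_k$ and $U_k$ are as in Lemma~\ref{basic}(c), and $M_k$ is the part of $M$ over $X_k$.

\begin{proposition}\label{lift}
Every isomorphism between the ordered orbit spaces of $\Phi$ and $\Phi'$ is induced by a topological equivalence.
\end{proposition}

\begin{proof}
Identify the two orbit spaces. A \emph{lift over $X_k$} is a homeomorphism $M_k\to M'_k$ mapping each orbit increasingly onto the corresponding one. The transversal circles give a lift over $X_0$. It suffices to prove:
\begin{quote}
$(*)$ Given a lift $h$ over $X_{k-1}$ and a compact set $K\subset M_{k-1}$, there is a lift over $X_k$ which agrees with $h$ on $K$.
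\end{quote}
Indeed, take increasing compact sets $K_k\subset M_k$ and $K_k'\subset M_k'$ whose interiors cover $M$ and $M'$, and obtain $h_{k+1}$ from $h_k$ without changing it on $K_k\cup h_k^{-1}(K_k')$. Near each point, $h_k$ and $h_k^{-1}$ are eventually independent of $k$, so they converge to mutually inverse homeomorphisms. (If the sequence $X_k$ is finite, take the last lift.) The limit maps positive half-orbits to positive half-orbits, hence it extends to $\0$.

To prove $(*)$, use coordinates $(u,t)\in(-1,1)\times\R$ over $U_k$ for both flows. For $u<0$ write $h(u,t)=(u,h_u(t))$. Let $x_1,\dots,x_l$ be the limits of $(-1,0)$ in $X_{k-1}$. Sections through them are graphs $t=\tau_i(u)$ for small $u<0$. Their images are the graphs of $\tau_i'=h_u(\tau_i)$. Since the orders agree, $\tau_i$ and $\tau_i'$ both tend to $+\infty$ or both tend to $-\infty$ as $u\to0$. By Lemma~\ref{basic}(b), a sequence of points $(u,t)$ with $u\to0^-$ has a cluster point in $M_{k-1}$ if and only if some $t-\tau_i(u)$ has a bounded subsequence.

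Let $\tau$ be the minimum of those $\tau_i$ which tend to $+\infty$, and put $\tau'=h_u(\tau)$. If there are none, put $\tau=\tau'=1/|u|$. Define
\[
b(u)=\max\{\tau/2,\ h_u^{-1}(\tau'/2)\}.
\]
Then $b\to+\infty$ and $h_u(b)\to+\infty$. Moreover, $\tau_i-b\to+\infty$ whenever $\tau_i\to+\infty$. Otherwise the positive function $\tau-h_u^{-1}(\tau'/2)$ would be bounded along a sequence, and continuity of $h$ over the points $x_i$ would make $\tau'-\tau'/2$ bounded along a subsequence. Construct $a(u)\to-\infty$ symmetrically. For small $\varepsilon>0$ the band
\[
Z=\{(u,t):-\varepsilon\leq u<0,\ a(u)\leq t\leq b(u)\}
\]
is then closed in $M_{k-1}$ and disjoint from $K$. We may also assume that
$c(u)=\frac12\min\{b,-a,h_u(b),-h_u(a)\}$, which tends to $+\infty$, is positive on $[-\varepsilon,0)$.

Let $\zeta_u$ be the increasing homeomorphism of $\R$ which equals $h_u$ outside $[a,b]$, is the identity on $[-c,c]$, and is affine on $[a,-c]$ and $[c,b]$. Take a continuous $\chi$ with values in $[0,1]$, equal to $0$ for $u\leq-\varepsilon$ and to $1$ for $u\geq-\varepsilon/2$. Replace $h_u$ by $(1-\chi(u))h_u+\chi(u)\zeta_u$ for $u<0$, and use the identity for $u\geq0$. The resulting bijection is continuous over $U_k$, since $c\to\infty$. It equals $h$ on the open set $M_{k-1}\setminus Z$. Thus it is continuous on $M_k$, and it is a homeomorphism by invariance of domain.
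\end{proof}

\begin{proposition}\label{realize}
Every ordered feasible space $X$ is the ordered orbit space of a flow having $\0$ as a global attractor.
\end{proposition}

\begin{proof}
Start with $M_0=X_0\times\R$ and the translation flow. Suppose that we have a Hausdorff surface $M_{k-1}$ with a flow, locally a product over $X_{k-1}$, which induces the given orders. Let $x_1<\dots<x_l$ be the limits in $X_{k-1}$ of $(-1,0)\subset U_k$.

Choose a section over $(-1,0)$ as follows. If $0\in U_k$ lies between $x_i$ and $x_{i+1}$ in the given order, the section is, near $u=0$, halfway in time between sections through these two points. If $0$ is the first or the last point, shift a section through $x_1$ or $x_l$ by the time $-1/|u|$ or $1/|u|$, respectively. If $l=0$, any section will do. Use this section to glue $U_k\times\R$ to $M_{k-1}$ along $(-1,0)\times\R$. The time from it to the section through each $x_i$ tends to $\pm\infty$, with the required sign. So $M_k$ is Hausdorff and induces the given orders.

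Each step glues a plane along an open half-plane. Hence $M=\bigcup_kM_k$ is a non-compact orientable surface whose fundamental group is infinite cyclic, generated by $C=X_0\times\{0\}$. It is therefore an open annulus. Since points of $X_0$ come first in their chains, $X_0\times(-\infty,0]$ is closed in $M$, and so it is one of the two halves cut off by $C$. Every positive half-orbit leaves all compact sets and eventually lies in the other half. Adding the end of that half as a singular point $\0$ gives the required plane flow.
\end{proof}

\section{Proof of Theorem~\ref{A}}

Propositions~\ref{lift} and \ref{realize} give (iii)$\Rightarrow$(i) and the last assertion.

For (i)$\Rightarrow$(ii), note that an equivalence maps a reduced skeleton onto a compatible one. It remains to see that the choice of representatives is immaterial. Two orbits of one canonical region bound a strip $[0,1]\times\R$ which is closed in $M$. Its forward half is a sector at $\0$ between their $\omega$-ends, and in the homoclinic case its backward half is a sector between their $\alpha$-ends. These sectors contain no end of an orbit outside the strip. So changing representatives does not change the cyclic order.

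We now prove (ii)$\Rightarrow$(iii). If there are no branch orbits, both orbit spaces are circles. Otherwise fix a heteroclinic branch orbit $\Sigma$, and put $Y=X\setminus\{\Sigma\}$ and $Y'=X'\setminus\{\xi(\Sigma)\}$. After reflecting $\Phi'$ if necessary, we assume that the cyclic order is preserved. Cut it at the end of $\Sigma$ to make it linear.

The surface $M\setminus\Sigma$ is a plane in which every orbit is a properly embedded line. Thus each $y\in Y$ divides $Y$ into two components, the \emph{left} and the \emph{right} of $y$. One of them can be read from the ends. If $y$ is homoclinic, take the orbits whose ends lie between those of $y$; if it is heteroclinic, take the orbits whose ends precede that of $y$. We call this component \emph{distinguished}.

Let $D\subset Y$ be the union of the canonical regions and the branch points other than $\Sigma$. It is dense. Extend $\xi$ to a bijection $D\to D'$ by mapping each canonical region homeomorphically onto the corresponding one, representative to representative and distinguished part to distinguished part.

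\claim{Claim 1: For $y,z\in D$, the map $\xi$ preserves the relation ``$z$ is in the distinguished component of $y$''.}

This is clear if $y,z\in\mathcal S$, or if they lie in the same canonical region. In the remaining cases we may replace them by their representatives. For $z$ this holds because its region is connected and misses $y$. For $y$, the arc joining it to its representative is closed in $Y$, so a path from $z$ first meets that arc at an endpoint, coming from outside. Hence $z$ is on the left of all points of the arc or on the right of all of them. Along the arc, the distinguished component is always the left one or always the right one. This proves the claim.

\medskip
For $a\neq b$ in $Y$, let $[a,b]$ consist of $a$, $b$ and the points whose removal disconnects $a$ from $b$ in $Y$. If an arc has endpoints $a$ and $b$, then it equals $[a,b]$. Two arcs, both traversed from right to left, the second starting where the first ends, together form an arc.

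\claim{Claim 2: If no arc joins $a$ and $b$, then $[a,b]$ contains two inseparable points.}

Say $b$ is on the left of $a$. Let $W$ be the set of points on the left of $a$ which are joined to $a$ by an arc. It is non-empty, open and connected. Take a path on the left of $a$ from a point of $W$ to $b$, and let $c$ be its last point in $\overline W$. Then $c\notin W$.

Let $V$ be an interval around $c$. No point of $V\cap W$ is on the right of $c$, since concatenation would give $c\in W$. So $W$ accumulates at $c$ from the left and, again by concatenation, contains the whole left part $J$ of $V$. The connected set $W\cup\{a\}$ therefore lies on the left of $c$. After $c$ the path avoids $J\cup\{c\}$, so $b=c$ or $b$ is on the right of $c$. Thus $c\in[a,b]$.

Fix $w\in J$. By uniqueness of arcs, $[a,w]$ contains the part of $J$ between $c$ and $w$. So that tail has a limit $c'\in[a,w]$, which differs from $c$ and is inseparable from it. Finally, $w$ can be joined to $b$ along $J$ and the rest of the path without meeting $c'$. Hence $c'\in[a,b]$, as claimed.

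\claim{Claim 3: The map $\xi$ extends to a homeomorphism $f:X\to X'$.}

No third point disconnects two inseparable points. By Claim~2, therefore, $a,b\in D$ are joined by an arc if and only if any two points of $[a,b]\cap D$ are disconnected by some point of $D$. By Claim~1, $\xi$ and $\xi^{-1}$ preserve this property. For such an arc, $\xi$ maps $[a,b]\cap D$ monotonically onto $[\xi(a),\xi(b)]\cap D'$, so it extends to a homeomorphism between the two arcs.

The interiors of these arcs cover $Y$. The image of a point $x\notin D$ is not in $D'$, so it is not a branch point. It is thus the only limit of $\xi(z)$ as $z\to x$ in $D$, and it does not depend on the arc. We obtain a continuous map $f:Y\to Y'$, whose inverse is obtained in the same way from $\xi^{-1}$. Arcs with heteroclinic endpoints lie in $X_0\setminus\{\Sigma\}$ and cover it, so $f$ maps this interval onto $X'_0\setminus\{\xi(\Sigma)\}$. Putting $f(\Sigma)=\xi(\Sigma)$ proves the claim.

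\claim{Claim 4: The map $f$ preserves the orders of the chains.}

By Claim~1, $f$ maps left to left at heteroclinic orbits. As $Y$ is connected, it does so everywhere. A homoclinic orbit encloses its left component exactly when its $\alpha$-end precedes its $\omega$-end. Consequently the given bijection of ends maps $\omega$-ends to $\omega$-ends.

Let $x<x'$ belong to the chain of a tail $J\subset Y$. We may assume that $J$ contains some $z\in\mathcal S$. Indeed, if it does not, it lies in a canonical region, and we replace it by that region. Choose transversal arcs $T$ from $z$ to $x$ and $T'$ from $z$ to $x'$, both lying over $J$ except for their last points, with $T'$ later than $T$ on each orbit. From the point $T'\cap z$ draw three paths to $\0$:
\begin{itemize}
\item backwards along $z$, then along $T$, then forwards along $x$;
\item along $T'$, then forwards along $x'$;
\item forwards along $z$.
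\end{itemize}
They meet only at their endpoints. Their cyclic order at the initial point depends only on whether the end of $J$ is on the left or on the right of $z$, and their cyclic order at $\0$ is the opposite one. So this side and the cyclic order of the $\omega$-ends of $x,x',z$ determine which of $x,x'$ comes first. Both data are preserved. This proves the claim and Theorem~\ref{A}. \qed

\begin{remark}
Attach countably many half-open intervals to one side of a point of a circle, and order the resulting chain arbitrarily after that point. By Theorem~\ref{A}, non-isomorphic countable linear orders give non-equivalent flows. In particular there are continuum many classes.
\end{remark}

\begin{remark}\label{marks}
Take points $x_k$, $k\in\mathbb Z$, in increasing order on a circle, accumulating only at a point $\Sigma$, and distinct integers $m_k\geq2$. Attach one half-open interval to a side of $\Sigma$. For each $k$, attach $m_k$ half-open intervals to the side facing $(x_k,x_{k+1})$ of whichever endpoint has even index. Form a second space by using odd indices instead. The two flows have skeletons with the same cyclic arrangement of ends, and $\Sigma$ is a heteroclinic separatrix of both. They are not equivalent, since only the first has an orbit whose two chains have $m_{-1}+1$ and $m_0+1$ elements.
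\end{remark}

\section{Proof of Theorem~\ref{B}}\label{secB}

If $n=0$, use $x'=-x$, $y'=-y$. Otherwise let $\Sigma_1,\dots,\Sigma_q$ be the heteroclinic separatrices, in cyclic order, and let $\Gamma_1,\dots,\Gamma_p$ be the homoclinic ones. Then $p,q\geq1$ and $n=p+q$.

Consider the graph whose vertices are the canonical regions and whose edges are the separatrices. The edges $\Sigma_i$ form a cycle and each $\Gamma_j$ disconnects the graph, so the graph is a cycle with trees attached. The chains at the two ends of the region between $\Sigma_i$ and $\Sigma_{i+1}$ (where $\Sigma_{q+1}=\Sigma_1$), and of the region just inside $\Gamma_j$, have the respective forms
\begin{equation}\label{lists}
(\Sigma_i,P_i),\ \ (\Sigma_{i+1},Q_i);\qquad (E_j,\Gamma_j,L_j),\ \ (O_j).
\end{equation}
Here $P_i,Q_i,E_j,L_j,O_j$ are possibly empty lists, and every homoclinic separatrix occurs in exactly one of them. We call $\Gamma_j$ the \emph{parent} of the members of $E_j$, $L_j$ and $O_j$. We number the $\Gamma_j$ so that parents precede their children and every list is increasing. The lists determine the ordered orbit space; they carry the same information as the feasible sets of \cite{EJ}. By Theorem~\ref{A}, it suffices to find a polynomial system with the same lists.

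We use polar coordinates $(\theta,r)$ and write $y=r\sin\theta$. The system will be
\begin{equation}\label{system}
\theta'=A,\qquad r'=\varepsilon rB,\qquad
A=-\sin(2q\theta)\prod_{j=1}^p\bigl(s_j^+s_j^-+\kappa_jy\bigr),\qquad B=B_p,
\end{equation}
where
\[
s_j^+=\sin(\theta-a_j)\sin(\theta-b_j),\qquad s_j^-=\sin(\theta-c_j)\sin(\theta-d_j).
\]
To define $B_p$, put $\sigma_j=(-1)^{p-j+1}$ and
\begin{equation}\label{defB}
B_j=yB_{j-1}+\sigma_j\delta_j\beta_j,\qquad
\beta_j=\begin{cases}
\sin^2(2q\theta)\prod_{i=1}^j(s_i^-)^2&\text{if }\sigma_j=1,\\[2pt]
\prod_{i=1}^j(s_i^+)^2&\text{if }\sigma_j=-1.
\end{cases}
\end{equation}
The recursion starts from $B_0=-1$ if $p$ is even, and from $B_0=\sin^2(2q\theta)/(4q)-y$ if $p$ is odd. The constants $\varepsilon,\kappa_j,\delta_j$ are positive.

Both $A$ and $B$ are polynomials of degree at most $p+1$ in $y$. Their coefficients are forms in $\cos\theta,\sin\theta$ of even degrees at most $4n$. Hence, with $z=re^{\mathbf i\theta}$, the system
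\[
z'=r^{4n}(\varepsilon B+\mathbf iA)z
\]
is polynomial, of degree at most $4n+p+2\leq5n+1$. It has the same oriented orbits in $M$ as \eqref{system}. We study \eqref{system} on the cylinder $r\geq0$.

The idea is that, for small $\varepsilon$, orbits are almost horizontal except near the curve $A=0$. Each $\Gamma_j$ will climb one arch of this curve, jump to a second arch, and descend along it.

\medskip
We first place the arches. The half-lines $\theta=\vartheta_k=k\pi/(2q)$, $0\leq k\leq2q$, are called \emph{rays}. Each list receives a \emph{zone}, which is a directed open interval of angles. The zone of $P_i$ runs from $\vartheta_{2i-1}$ to $\vartheta_{2i}$. The zone of $Q_i$ runs from $\vartheta_{2i+1}$ to $\vartheta_{2i}$ if $i<q$, and that of $Q_q$ from $\vartheta_1$ to $\vartheta_0$.

The construction depends on a parameter $\mu\in[1/2,2]^p$, and all estimates will be uniform in $\mu$. We treat $j=1,\dots,p$ in turn. Choose $a_j$ in the zone of the list containing $\Gamma_j$, beyond the intervals $I_k$ already assigned to members of that list. Choose a small $\eta_j\neq0$ whose sign is the direction of the zone, and put
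\[
b_j=a_j+\eta_j,\qquad c_j=a_j+3\eta_j,\qquad d_j=a_j+(3+\mu_j)\eta_j .
\]
Let $I_j$ be the closed interval from $a_j$ to $a_j+5\eta_j$; it is to lie in the zone. The zone of $E_j$ runs from $b_j$ to $a_j$, that of $O_j$ from $b_j$ to $c_j$, and that of $L_j$ from $a_j+\frac72\eta_j$ to $c_j$.

In $0\leq\theta\leq\pi$, the $j$th factor of $A$ vanishes on two pieces of the graph
\[
r=\rho_j(\theta)=-\frac{s_j^+s_j^-}{\kappa_j\sin\theta}.
\]
These are the \emph{positive arch}, with \emph{feet} $a_j,b_j$, and the \emph{negative arch}, with feet $c_j,d_j$. The factor is negative under the arches and positive elsewhere in this half-strip. Let $H_j^+$ and $H_j^-$ be their heights. If $|\eta_j|$ is small, then $(\log\rho_j)''<0$ between the feet of each arch, and
\begin{gather}
|s_j^{\mp}|\geq4|s_j^{\pm}|\quad\text{on the arch of sign }\pm,\label{ratio}\\
H_j^+>2H_j^-\ \text{ if }\mu_j=1/2,\qquad H_j^->2H_j^+\ \text{ if }\mu_j=2.\label{heights}
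\end{gather}
Indeed, in the variable $x=(\theta-a_j)/\eta_j$, the functions $s_j^\pm/\eta_j^2$ tend to $x(x-1)$ and $(x-3)(x-3-\mu_j)$ as $\eta_j\to0$. On $[0,1]$ their moduli are at most $1/4$ and at least $5$, respectively. On $[3,3+\mu_j]$ they are at least $6$ and at most $1$. The maxima of the modulus of their product on these two intervals are $\geq15/8$ and $\leq35/64$ when $\mu_j=1/2$, and $\leq15/4$ and $\geq12$ when $\mu_j=2$.

Next take $\kappa_j$ large, so that the \emph{box} $K_j=I_j\times[0,2\max_{\mu,\pm}H_j^\pm]$ is low. We require that it lie in $r<1$. If $\Gamma_j$ belongs to $E_k$ or $L_k$, the box must lie strictly under the corresponding arch of the parent, for all $\mu$. If $\Gamma_j\in O_k$, it must lie below the level $\frac12\min_{\mu,\pm}H_k^\pm$. All arches are then disjoint. By induction, $A$ has the sign of $\eta_j$ at the points of $K_j$ which are outside the boxes of the children of $\Gamma_j$ and neither on nor under its two arches.

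Let $F_j^+$ be the union of the first $j$ positive arches. Let $F_j^-$ be the union of the first $j$ negative arches, the rays, and the set $\{0\leq\theta\leq\pi,\ r\geq1\}$.

\claim{Claim 1: The choices can be made so that $B>0$ on $F_p^+\cap\{r>0\}$, and $B<0$ on $F_p^-$ and on $\{y<0\}$.}

For $y<0$ we have $\sigma_0B_0>0$, and \eqref{defB} gives $\sigma_jB_j>0$ for all $j$; note that $\sigma_p=-1$. For the rest we prove by induction that, for some $c>0$ depending on $j$,
\begin{equation}\label{induction}
\sigma_jB_j\geq c\ \text{ on }F_j^{\sigma_j},\qquad
-\sigma_jB_j\geq cy\ \text{ on }F_j^{-\sigma_j}.
\end{equation}
For $j=0$ this follows from the inequality $\sin^2(2q\theta)\leq2qy$ on $F_0^-$.

Let $j\geq1$. Drop the index from $\sigma_j,s_j^\pm,\kappa_j$, and write $\beta_j=\tilde\beta\,(s^{-\sigma})^2$. Since $a_j$ is neither an earlier foot nor one of the $\vartheta_k$, we have $\tilde\beta(a_j)>0$ and $B_{j-1}(a_j,0)=-\sigma w$ with $w>0$. Define
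\[
\delta_j=\frac{w}{\kappa\tilde\beta(a_j)},
\]
a continuous function of $\mu$. If first $|\eta_j|$ is small and then $\kappa$ is large, the quotients $\lambda=\tilde\beta/\tilde\beta(a_j)$ and $\lambda'=-\sigma B_{j-1}/w$ lie in $[2/3,4/3]$ on $K_j$. On the two new arches $\kappa y=|s^+s^-|$, so
\[
\sigma B_j=\frac w\kappa\,|s^{-\sigma}|\,\bigl(\lambda|s^{-\sigma}|-\lambda'|s^{\sigma}|\bigr).
\]
By \eqref{ratio}, the bracket is at least $|s^{-\sigma}|/3$ on the arch of sign $\sigma$, and at most $-|s^\sigma|/3$ on the other. This gives \eqref{induction} on the new arches.

On $F_{j-1}^{\sigma}$ the induction hypothesis gives $\sigma B_j\geq cy^2+\delta_j\beta_j$. This has a positive lower bound, because $\beta_j$ is bounded away from zero at the points of that set where $y$ is small. On $F_{j-1}^{-\sigma}$ it gives $-\sigma B_j\geq cy-\delta_j\beta_j$. There $\beta_j\leq c'y$ with $c'$ independent of $\kappa$, since $|s_i^\pm|/y$ is bounded on the $i$th arch of sign $\pm$ and $\sin^2(2q\theta)\leq2qy$ on $F_0^-$. As $\delta_j\to0$ when $\kappa\to\infty$, we obtain \eqref{induction} by taking $\kappa$ large. The claim follows.

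\medskip
By Claim~1, \eqref{system} has no singular point with $r>0$. Those with $r=0$ and $0\leq\theta\leq\pi$ are the feet and the points $\vartheta_k$, all simple zeros of $A(\cdot,0)$. Along $r=0$, the points $a_j,c_j,\vartheta_{2i}$ attract, and $b_j,d_j,\vartheta_{2i-1}$ repel. Where $B<0$ the singular points are hyperbolic: $c_j$ and $\vartheta_{2i}$ are sinks, while $d_j$ and $\vartheta_{2i-1}$ are saddles.

At $a_j$ and $b_j$ the function $\beta_p$ has a double zero and $B_{p-1}>0$. A centre manifold there is a graph over $r$, and on it $r'=cr^2+O(r^3)$ with $c>0$. These points are therefore saddle-nodes \cite[Theorem~2.19]{DLA}. In $r\geq0$, the point $b_j$ is a source, and $a_j$ has two hyperbolic sectors divided by a unique outgoing orbit.

\claim{Claim 2: For all $\mu$ and $\varepsilon>0$, the origin is a global attractor. Every positive half-orbit in $0<\theta<\pi$ converges to a singular point of \eqref{system}.}

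The closed lower half-plane and the rays are invariant, and on them $r$ decreases to $0$. Any other orbit is confined between two consecutive rays, and it is bounded in positive time because $B<0$ for $r\geq1$. It can neither be periodic nor meet a transversal twice, since either event would produce a Jordan curve between those rays enclosing a singular point. Hence its $\omega$-limit set contains no regular point, and it is a single singular point. The same reasoning applies to bounded negative half-orbits. This proves the claim.

\claim{Claim 3: For small $\varepsilon$ there is a value of $\mu$ for which, for every $j$, the orbit leaving $a_j$ is the orbit entering $d_j$.}

Put $m_j=a_j+2\eta_j$. We show that these two orbits cross $\theta=m_j$ at heights $u_j^+(\mu)$ and $u_j^-(\mu)$, continuous in $\mu$, with
\begin{equation}\label{jump}
\tfrac34H_j^\pm<u_j^\pm<\tfrac54H_j^\pm .
\end{equation}
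This is the familiar jump at a fold of a slow curve. We give a direct proof by Wa\.zewski's method. We treat $u_j^+$ with $\eta_j>0$; the other cases follow by reversing $\theta$, time, or both. We omit the index $j$.

Let $\theta_0$ be the point where the positive arch attains its height $H$. It is a non-degenerate maximum. For small $\gamma>0$ define on $[a,m]$
\[
\psi=\begin{cases}\rho,&\theta\leq\theta_0,\\ H-\gamma(\theta-\theta_0)^2,&\theta\geq\theta_0,\end{cases}
\qquad
\phi=\begin{cases}\rho+\gamma(\theta-a),&\theta\leq\theta_0,\\ H+\gamma(\theta-a),&\theta\geq\theta_0.\end{cases}
\]
Fix $\gamma$ so that $\psi>\rho$ on $(\theta_0,b]$, and $\frac34H<\psi<\phi<\frac54H$ on $[\theta_0,m]$. The set $G=\{a<\theta\leq m,\ \psi\leq r\leq\phi\}$ lies in $K_j$ and misses the boxes of the children. So $A>0$ on $G$, except on the arch itself.

On $r=\phi(\theta)$ we have $\phi'\geq\gamma$ and $A\geq cr$ for some $c>0$. Thus $\varepsilon rB-\phi'A<0$ there for small $\varepsilon$. On $r=\psi(\theta)$ we have $-\psi'A\geq0$. Moreover $B>0$ there when $\theta\leq\theta_0$ or $\theta$ is close to $\theta_0$, and $-\psi'A$ has a positive lower bound on the remaining part. Thus $\varepsilon rB-\psi'A>0$ for small $\varepsilon$. Both estimates are uniform in $\mu$. Orbits therefore enter $G$ transversally through both graphs.

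Follow backwards the points of the segment $G\cap\{\theta=m\}$. Those leaving through the upper graph and those leaving through the lower one form disjoint, non-empty, relatively open sets. So some point never leaves $G$, and its orbit tends to the foot $a$. This point is unique, since only one orbit leaves $a$. The pairs formed by $\mu$ and such a point make up a compact set, so the point depends continuously on $\mu$. This proves \eqref{jump}.

By \eqref{heights} and \eqref{jump}, $u_j^+-u_j^-$ is positive on the face $\mu_j=1/2$ of the cube and negative on the face $\mu_j=2$. The Poincar\'e--Miranda theorem states that $p$ continuous functions on a $p$-cube with this sign pattern have a common zero. The claim follows.

\medskip
Fix such $\varepsilon$ and $\mu$. Let $\Gamma_j$ now denote the orbit from $a_j$ to $d_j$, and let $\Sigma_i$ denote the ray $\theta=\vartheta_{2i-1}$.

\claim{Claim 4: The ordered orbit space of \eqref{system} is the one described by \eqref{lists}.}

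Take small disjoint rectangles in $r\geq0$ around the sinks $c_j$ and $\vartheta_{2i}$, $0<i<q$. Take also a rectangle $[\pi-\eta,2\pi+\eta]\times[0,r_0]$, with $\eta$ and $r_0$ small. If the rectangles are low enough, $B<0$ in them for $r>0$, and the flow enters through their upper and lateral sides. By Claim~2, every orbit other than the $\Gamma_j$ and $\Sigma_i$ enters exactly one rectangle, and it does so once. So these orbits form $p+q$ disjoint intervals of the orbit space, parametrized by the boundaries of the rectangles.

To find the chain at an end of one of these intervals, follow backwards an orbit entering the rectangle very close to $r=0$. It stays near $r=0$ until it reaches a saddle $d_k$. It then follows $\Gamma_k$ back to $a_k$ and resumes its course along $r=0$. In this way it runs through all the members of a list, whose order in positive time is the direction of their zone.

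For the rectangle around $\vartheta_{2i}$, the orbit finally reaches the base of $\Sigma_i$ or $\Sigma_{i+1}$ and follows that ray. This gives $(\Sigma_i,P_i)$ and $(\Sigma_{i+1},Q_i)$. The long rectangle gives the same with $i=q$. On one side of $c_j$ the orbit runs through $O_j$ and tends to the source $b_j$. On the other side it runs through $L_j$, reaches $d_j$, follows the inner side of $\Gamma_j$ to $a_j$, runs through $E_j$, and tends to $b_j$. In positive time these sequences are $(O_j)$ and $(E_j,\Gamma_j,L_j)$.

We have now accounted for both sides of every $\Gamma_j$ and $\Sigma_i$, so the chains contain no further points. This proves the claim and Theorem~\ref{B}. \qed

\medskip
Note that the construction realizes any system of lists \eqref{lists} in which the parent relation has no cycles, in degree at most $5p+4q+2$.

\section{Proof of Theorem~\ref{C}}

(i) We may assume $n>0$. The origin has a finite sectorial decomposition; let $e$ and $h$ be the numbers of elliptic and hyperbolic sectors. Each regular separatrix bounds a hyperbolic sector \cite[Remark~2.4]{EJ}, so $n\leq2h$. The circle $C$ of Proposition~\ref{known} shows that the index of $\0$ is $1$. Bendixson's formula, by which the index equals $1+(e-h)/2$, then gives $e=h$.

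We now use the classical count of contacts with a circle. On a small generic circle around $\0$, the radial component of the vector field changes sign in each elliptic and each hyperbolic sector. This component is a trigonometric polynomial of degree at most $d+1$. Hence $n\leq e+h\leq2d+2$.

(ii) Take $q=1$ and $p=n-1$. Put $\Gamma_1$ in $P_1$, and put each $\Gamma_{j+1}$ in either $E_j$ or $L_j$. Every $\Gamma_j$, and also $\Sigma_1$, lies in a chain with two elements, so there are exactly $n$ regular separatrices. In the system of Section~\ref{secB} the numbers $\eta_j$ alternate in sign. Thus the loops $\Gamma_j\cup\{\0\}$ are nested and their orientations alternate. The same holds in any equivalent system, say of degree $d$.

In such a system, fix a point inside the innermost loop. By Sard's theorem there is a line through it which misses $\0$ and is transversal to all the loops. On each of its two half-lines, mark the last point of each of the $p$ closed discs bounded by the loops. The marked points occur in the order of nesting. At the two points marked on one loop, the vector field crosses the line in opposite directions. At consecutive marked points of one half-line it also does so, because the orientations alternate. The component of the field normal to the line is a polynomial of degree at most $d$ along it, and it changes sign at least $2p-1$ times. Therefore $d\geq2p-1=2n-3$.

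(iii) The $2^{p-1}$ flows just described are pairwise non-equivalent, since an equivalence preserves both the nesting and the order of $\Gamma_j$ and $\Gamma_{j+1}$ in their common chain. They are realized in degree at most $5p+6$. For $d\geq11$, taking $p=\lfloor(d-6)/5\rfloor$ gives $N(d)\geq2^{d/5-3}$; for smaller $d$ this bound is trivial.

For the upper bound, the lists \eqref{lists} can be encoded by a plane rooted forest with $n$ vertices, each carrying one of three labels. The number of such forests is at most exponential in $n$, and $n\leq2d+2$ by (i). \qed

\begin{thebibliography}{99}

\bibitem{BM} C. Bonatti and T. Marty, From pre-lamination to foliated plane, arXiv:2512.01751.

\bibitem{DLA} F. Dumortier, J. Llibre and J. C. Art\'es, \emph{Qualitative theory of planar differential systems}, Springer, Berlin, 2006.

\bibitem{EJ} J. G. Esp\'in Buend\'ia and V. Jim\'enez L\'opez, A topological classification of plane polynomial systems having a globally attracting singular point, \emph{Electron. J. Qual. Theory Differ. Equ.} 2018, No.~23, 1--28. Results are numbered as in arXiv:1708.00245.

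\bibitem{EJ2} J. G. Esp\'in Buend\'ia and V. Jim\'enez L\'opez, On the Markus--Neumann theorem, arXiv:1707.05504.

\bibitem{Fe} R. M. Fedorov, Upper bounds for the number of orbital topological types of planar polynomial vector fields ``modulo limit cycles'', arXiv:math/0402214.

\bibitem{HR} A. Haefliger and G. Reeb, Vari\'et\'es (non s\'epar\'ees) \`a une dimension et structures feuillet\'ees du plan, \emph{Enseign. Math.} 3 (1957), 107--125. English translation: arXiv:2208.11193.

\bibitem{Ha} W. Hahn, \emph{Stability of motion}, Springer, Berlin, 1967.

\bibitem{Ka} W. Kaplan, Regular curve-families filling the plane, I and II, \emph{Duke Math. J.} 7 (1940), 154--185, and 8 (1941), 11--46.

\bibitem{LR} J. Llibre and G. Rodr\'iguez, Configurations of limit cycles and planar polynomial vector fields, \emph{J. Differential Equations} 198 (2004), 374--380.

\bibitem{MaP} S. Maksymenko and E. Polulyakh, Foliations with all non-closed leaves on non-compact surfaces, arXiv:1606.00045.

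\bibitem{MP} J. Margalef-Bentabol and D. Peralta-Salas, Realization problems for limit cycles of planar polynomial vector fields, arXiv:1507.00698.

\bibitem{Ma} L. Markus, Global structure of ordinary differential equations in the plane, \emph{Trans. Amer. Math. Soc.} 76 (1954), 127--148.

\bibitem{Ne} D. A. Neumann, Classification of continuous flows on 2-manifolds, \emph{Proc. Amer. Math. Soc.} 48 (1975), 73--81.

\bibitem{SS} S. Schecter and M. F. Singer, A class of vectorfields on $S^2$ that are topologically equivalent to polynomial vectorfields, \emph{J. Differential Equations} 57 (1985), 406--435.

\end{thebibliography}

\end{document}
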